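# THE CONGRUENCE MODULO FOUR IN SCHUBERT CALCULUS VIA HERMITIAN EIGENVALUES

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Hein's dissertation, following his joint work with Sottile and Zelenko, gives a congruence modulo four between the numbers of real and complex solutions to a symmetric osculating Schubert problem whose Lagrangian solutions occur in codimension at least two. The known proofs rest on the Mukhin-Tarasov-Varchenko Theorem. We give a short proof which does not use that theorem. Its main step is that each eigenvalue of an increasing family of Hermitian matrices crosses zero only once.

We also correct the statement. It is asserted, counting multiplicities, for every real instance, but it can fail when a real solution is Lagrangian. We give a counterexample of this kind and prove the congruence for all other real instances.

## I. INTRODUCTION

A group of order four acting freely on a finite set forces its size to be a multiple of four. Such a group acts on the nonreal solutions to a real osculating instance of a symmetric Schubert problem on $\operatorname{Gr}(k,\mathbb C^{2k})$. It is generated by complex conjugation and the Lagrangian involution. Two kinds of solutions keep the action from being free: the Lagrangian ones, fixed by the second generator, and the Hermitian ones, fixed by the product of the two.

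Hein [4, Chapter IV], following Hein, Sottile, and Zelenko [6], found that the number of nonreal solutions is nevertheless divisible by four if the instances with a Lagrangian solution have codimension at least two. This is the first main result of [4] and our subject. (The second, a square formulation of Schubert problems, is independent of it.)

The argument in [4] deforms a given instance until all its osculation points are real. Conjugate points must collide on the way, so the family is extended across collisions using work of Purbhoo [11] and replaced by a quotient with a suitable real structure. At the end of the path all solutions are real by the theorem of Mukhin, Tarasov, and Varchenko [8, 9], or by Sottile's theorem [12] when all conditions are hypersurfaces. Hein, Sottile, and Zelenko later gave a simpler argument [7] which applies to general isotropic flags under a numerical hypothesis. It uses a transversality theorem of Sottile [13] and again ends with the Mukhin-Tarasov-Varchenko Theorem.

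We observe that there is no need to make every solution real, as it is enough to remove the Hermitian ones. An eigenvalue count shows that they disappear as soon as one conjugate pair of osculation points comes near the real axis. Thus we never pass through a collision or change the number of real osculation points. When there is no conjugate pair, the same count leaves one borderline case, which is settled by expanding a Vandermonde determinant. Apart from standard facts on multiplicities, dimension, and Euler classes, we quote only the classical Plücker formula.

The involution, the Hermitian planes, and the local parity argument of Proposition III.3.1 come from [4, 6]. The eigenvalue count is an instance of symplectic Sturm theory in the sense of Arnold [2]. Its use in this problem appears to be new.

Our Theorem III.3.2 differs from the statement in [4] in one respect: it excludes instances having a real Lagrangian solution. These lie in codimension at least two and never have distinct solutions. They are included in [4] by a limiting argument, but the congruence is false for some of them.

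In Chapter II, we fix notation and coordinates. In Chapter III, we prove the congruence and give the counterexample.

## II. SYMMETRIC SCHUBERT PROBLEMS

We recall the osculating Schubert calculus and then choose coordinates in which the Lagrangian involution is transposition.

### II.1 Preliminaries

Let $V=\mathbb C^{2k}$ and $[r]=\{1,\dots,r\}$. Let $\gamma(s)$ be a real rational normal curve in $V$, so that its components form a real basis for the polynomials of degree less than $2k$. All such curves are equivalent under $\operatorname{GL}(2k,\mathbb R)$. The *osculating flag* $F_\bullet(s)$ has $F_r(s)$ spanned by $\gamma(s),\dots,\gamma^{(r-1)}(s)$, and it extends continuously to $s=\infty$.

A *Schubert condition* is a subset $\alpha=\{\alpha_1<\dots<\alpha_k\}$ of $[2k]$. The Schubert variety
$$X_\alpha(s):=\{H\in\operatorname{Gr}(k,V)\mid \dim(H\cap F_r(s))\ge\#(\alpha\cap[r])\text{ for all }r\}$$
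has codimension $|\alpha|:=k^2-\sum_a(\alpha_a-a)$. Its *cell* is the smooth open subset where equality holds for all $r$. Write $\alpha(H,s)$ for the unique condition whose cell at $s$ contains $H$.

A *Schubert problem* is a list $\boldsymbol\alpha=(\alpha^1,\dots,\alpha^m)$ with $\sum|\alpha^i|=k^2$. We discard conditions with $|\alpha^i|=0$, which affects neither our hypotheses nor our conclusions. A point $t$ of the space $(\mathbb P^1)^m_{\ne}$ of lists of distinct points gives the *instance*
$$X(t):=X_{\alpha^1}(t_1)\cap\dots\cap X_{\alpha^m}(t_m),$$
whose points are its *solutions*. The instance is *real* if $\overline{X(t)}=X(t)$.

**Proposition II.1.1** (Plücker formula, see [3]). *Every $H\in\operatorname{Gr}(k,V)$ satisfies $\sum_{s\in\mathbb P^1}|\alpha(H,s)|=k^2$.*

This counts the roots of a Wronskian of degree $k^2$. It has three standard consequences.

**(a)** A solution $H\in X(t)$ lies in the cell of each $X_{\alpha^i}(t_i)$, and $H\cap F_k(s)=0$ for every other $s$.

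**(b)** By (a), $X(t)$ is a compact subvariety of an affine chart, so it is finite. *We always count solutions with their intersection multiplicities.* The total is the intersection number $\#(\boldsymbol\alpha)$. Under a small change of $t$, a solution of multiplicity $\mu$ splits into $\mu$ nearby solutions.

**(c)** By (a), any solution determines the set of pairs $(\alpha^i,t_i)$. Hence a nonempty instance is real exactly when there is an involution $\iota$ of $[m]$ with $\alpha^{\iota(i)}=\alpha^i$ and $t_{\iota(i)}=\overline{t_i}$.

**Definition II.1.2.** A condition $\alpha$ is *symmetric* if it contains exactly one of $r$ and $2k+1-r$ for each $r$. Its *length* is $\ell(\alpha):=\#(\alpha\cap[k])$. A Schubert problem is *symmetric* if all its conditions are.

A symmetric $\alpha$ arises from $\{k+1,\dots,2k\}$ by replacing $2k+1-\alpha_a$ with $\alpha_a$ for $a\le\ell(\alpha)$. Therefore
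$$|\alpha|=\sum_{a\le\ell(\alpha)}(2k+1-2\alpha_a).\tag{1}$$
From now on $\boldsymbol\alpha$ is symmetric.

### II.2 Osculating Flags as Graphs

Identify a column vector $p\in\mathbb C^k$ with the polynomial $p(x)=v(x)^Tp$, where $v(x):=(1,x,\dots,x^{k-1})^T$. For $r\le k$, let $P_r(s)\subset\mathbb C^k$ be the $r$-dimensional space of multiples of $(x-s)^{k-r}$. Set
$$S(s):=\int_0^s v(x)v(x)^T\,dx,\qquad\text{so that}\qquad q^TS(s)p=\int_0^s pq\,dx.$$
This symmetric matrix is familiar from the theory of Jacobi curves [1]. It satisfies
$$S(s)=s\,D\,S(1)\,D,\qquad D:=\operatorname{diag}(1,s,\dots,s^{k-1}).\tag{2}$$

Give $V=\mathbb C^k\oplus\mathbb C^k$ the symplectic form $\langle(p,p'),(q,q')\rangle:=p^Tq'-q^Tp'$, and take
$$\gamma(s):=(u_s,\,S(s)u_s),\qquad u_s:=(x-s)^{k-1}.$$
The components of $\gamma$ are nonzero real multiples of $1,s,\dots,s^{2k-1}$ in some order, and $F_k(\infty)=0\oplus\mathbb C^k$. Since $S'(s)p=p(s)v(s)$ vanishes when $p(s)=0$, differentiating $\gamma$ gives
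$$F_r(s)=\{(p,S(s)p)\mid p\in P_r(s)\}\qquad\text{for }r\le k.\tag{3}$$
Moreover,
$$\langle\gamma(s),\gamma(s')\rangle=\int_s^{s'}(x-s)^{k-1}(x-s')^{k-1}dx=c\,(s'-s)^{2k-1}$$
with $c\neq0$. Write $H^\angle$ for the skew-orthogonal complement of $H$. Differentiating this identity shows that $F_r(s)^\angle=F_{2k-r}(s)$. Conversely, that property forces the identity for some $c$, so our form is the one in [4] up to scale. The identity also shows that the form is preserved by the action of $\operatorname{SL}(2,\mathbb C)$ on $V$ which reparametrizes $\gamma$. In particular, we are free to apply real Möbius transformations.

**Definition II.2.1.** A $k$-plane $H$ is *real* if $\overline H=H$, *Lagrangian* if $H^\angle=H$, and *Hermitian* if $H^\angle=\overline H$. The *Lagrangian locus* $B\subset(\mathbb P^1)^m_{\ne}$ is the set of $t$ for which $X(t)$ has a Lagrangian solution.

The set $B$ is a closed subvariety, since the Grassmannian is projective.

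A $k$-plane meeting $F_k(\infty)$ trivially is the graph $\{(p,Ap)\}$ of a $k\times k$ matrix $A$, with which we identify it. The involution $\angle$ sends $A$ to $A^T$. Thus real, Lagrangian, and Hermitian planes correspond to real, symmetric, and Hermitian matrices. By (a), every solution is a graph when no $t_i$ is $\infty$.

**Proposition II.2.2.** *If $\alpha$ is symmetric, then $X_\alpha(s)$ is stable under $\angle$. For $s\ne\infty$, it contains $A$ if and only if both $M=S(s)-A$ and $M=S(s)-A^T$ satisfy*
$$\dim(\ker M\cap P_{\alpha_a}(s))\ge a\qquad\text{for }a\le\ell(\alpha).$$

*Proof.* For $r\le k$ we have
$$\dim(H\cap F_{2k-r})=k-r+\dim(H^\angle\cap F_r),\qquad \#(\alpha\cap[2k-r])=k-r+\#(\alpha\cap[r]).$$
So the condition on $H$ at $2k-r$ is the condition on $H^\angle$ at $r$. Now apply (3). ∎

## III. THE CONGRUENCE VIA HERMITIAN PLANES

Conjugation and $\angle$ generate a group of order four which acts on each real instance and preserves multiplicities. Let $\rho(t)$ and $\eta(t)$ be the numbers of real and of Hermitian solutions. If $t\notin B$, no solution is both, and the group acts freely on all remaining solutions. Hence
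$$\#(\boldsymbol\alpha)\equiv\rho(t)+\eta(t)\pmod 4\qquad\text{for real instances with }t\notin B.\tag{4}$$
We study $\eta(t)$.

### III.1 Hermitian Solutions via Eigenvalues

**Proposition III.1.1.** *Every Hermitian $k$-plane $H$ satisfies*
$$\sum_{s\in\mathbb{RP}^1}\dim(H\cap F_k(s))=k.$$

*Proof.* Only finitely many terms are nonzero, by Proposition II.1.1. After a real Möbius transformation, $H$ is therefore the graph of a Hermitian matrix $A$. By (3), the term at $s\in\mathbb R$ is $\dim\ker(S(s)-A)$.

For real $s<s'$, the matrix $S(s')-S(s)$ represents the positive definite form $\int_s^{s'}|p|^2dx$. So the $k$ ordered eigenvalues of $S(s)-A$ are continuous and strictly increasing in $s$. By (2), they tend to $\pm\infty$ as $s\to\pm\infty$. Each of them vanishes exactly once. ∎

Together with (a), this restricts the instances having Hermitian solutions.

**Corollary III.1.2.** *If $X(t)$ has a Hermitian solution, then $\sum_{t_i\in\mathbb{RP}^1}\ell(\alpha^i)=k$.*

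### III.2 Instances with Real Osculation Points

The next proposition has content only in the borderline case $\sum_i\ell(\alpha^i)=k$. It follows from the Mukhin-Tarasov-Varchenko Theorem, and we prove it directly in order to avoid that theorem. The signed count below is a concrete form of the intersection theory of Hermitian planes developed by Nicolaescu [10], though we need no result from there.

**Proposition III.2.1.** *If all $t_i$ are real and $t\notin B$, then $\eta(t)\equiv0\pmod4$.*

*Proof.* We may assume that no $t_i$ is $\infty$ and, by Corollary III.1.2, that $\sum\ell(\alpha^i)=k$. List the pairs $(t_i,\alpha^i_a)$ with $a\le\ell(\alpha^i)$ in increasing lexicographic order as $(s_1,r_1),\dots,(s_k,r_k)$. The indices $j$ sharing a value of $s_j$ form a *block*. By (1), $\sum(r_j-1)=\binom k2$, so
$$N:=\mathbb P(P_{r_1}(s_1))\times\dots\times\mathbb P(P_{r_k}(s_k))$$
has complex dimension $\binom k2$. Put $G_{ij}:=S(s_j)-S(s_i)$ if $s_i\ne s_j$, and $G_{ij}:=\operatorname{Id}$ otherwise. Consider on $N$ the $\binom k2$ equations
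$$\overline{p_i}^{\,T}G_{ij}\,p_j=0\qquad\text{for }i<j.\tag{5}$$

*Step 1: The zeros of (5) correspond to the Hermitian solutions.* Let $A$ be a Hermitian solution. By (a), the spaces $\ker(S(t_i)-A)\cap P_{\alpha^i_a}(t_i)$ have dimensions $a=1,\dots,\ell(\alpha^i)$. Orthogonalizing these flags gives a unique point $p\in N$ whose vectors are orthogonal within blocks and satisfy
$$Ap_j=S(s_j)p_j\qquad\text{for all }j.\tag{6}$$
Equation (6) implies
$$\overline{p_i}^{\,T}\big(A-\overline A^T\big)p_j=\overline{p_i}^{\,T}\big(S(s_j)-S(s_i)\big)p_j,\tag{7}$$
so $p$ satisfies (5).

Conversely, let $p$ satisfy (5). Suppose that $\sum c_jp_j=0$, and set $f_a:=\sum_{j\le a}c_jp_j=-\sum_{j>a}c_jp_j$. Then
$$\sum_{a=1}^{k-1}\int_{s_a}^{s_{a+1}}|f_a|^2dx=-\sum_{i<j}\overline{c_i}c_j\int_{s_i}^{s_j}\overline{p_i}\,p_j\,dx=0.$$
So the sum of the $c_jp_j$ over each block vanishes, and orthogonality gives $c=0$. The $p_j$ are thus a basis, and (6) defines a matrix $A$. It is Hermitian by (7). It is a solution by Proposition II.2.2, the conditions on $A^T=\overline A$ being conjugate to those on $A$.

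*Step 2: The correspondence respects multiplicities.* The complexification of the real system (5) is
$$q_i^TG_{ij}\,p_j=0\qquad\text{for }i\ne j,$$
on $N\times N$. We work near a zero $(p,\overline p)$. There the $p_j$ form a basis, so adjoining the unknown $A$ and the equations (6) does not change the local scheme. Given (6), we have $q_i^T(S(s_j)-S(s_i))p_j=q_i^T(A-S(s_i))p_j$ for all $i,j$. The system therefore splits into one system for each block:
$$(S(s_j)-A)p_j=0,\qquad q_j^T(S(s_j)-A)=0,\qquad q_i^Tp_j=0\quad(i\ne j),$$
with $i,j$ in the block. Different blocks share only the unknown $A$.

The system for a block defines a smooth scheme. Indeed, the last equations impose independent linear conditions on each $p_j$ and $q_j$, given the earlier vectors, and the others are affine-linear in $A$ of constant rank. By Proposition II.2.2, projection to $A$ maps this scheme into the Schubert cell of the block. Biorthogonalizing the flags in the right and left kernels of $S(s_j)-A$ gives a holomorphic local inverse. Hence the whole system is locally isomorphic to the intersection of the cells, which is $X(t)$.

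It follows that the topological index of a zero of (5) has the same parity as the multiplicity $\mu$ of the corresponding solution. To see this, replace the right side of (5) by a small generic value. The complexified system then has $\mu$ simple zeros nearby, and those with $q\ne\overline p$ come in pairs.

*Step 3: The signed count.* Let $L_j$ be the hyperplane bundle of the $j$th factor of $N$, with first Chern class $h_j$. The equations (5) form a section of $\bigoplus_{i<j}\overline{L_i}\otimes L_j$. The sum of its indices is the Euler number of this bundle, which is the coefficient of $\prod h_j^{r_j-1}$ in
$$\prod_{i<j}(h_j-h_i).$$
Every coefficient of the Vandermonde determinant is $0$ or $\pm1$.

The map $p\mapsto\overline p$ pairs off the zeros, since it sends $A$ to $\overline A=A^T\ne A$. It conjugates both the source and the target of (5), which have equal dimension, so it preserves indices. The sum of the indices is therefore even, and hence zero. Choose one zero from each pair. Their indices sum to zero, so their multiplicities have an even sum, and $\eta(t)$ is twice that sum. ∎

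### III.3 The Congruence via Deformation

Fix an involution $\iota$ of $[m]$ with $\alpha^{\iota(i)}=\alpha^i$, and let
$$R:=\{t\in\mathbb C^m\mid\text{the }t_i\text{ are distinct and }t_{\iota(i)}=\overline{t_i}\}.$$
This is an open subset of a real form of $\mathbb C^m$, and it parametrizes real instances. The following is the local part of [6, Lemma 5].

**Proposition III.3.1.** *If $t\in R$ and no real point of $X(t)$ is Lagrangian, then $\rho(t')\equiv\rho(t)\pmod4$ for all $t'\in R$ near $t$.*

*Proof.* Nonreal solutions stay nonreal under a small change of $t$. The real solutions come in pairs $H\ne H^\angle$. An even number of the solutions into which $H$ splits are nonreal, and $\angle$ matches them with those for $H^\angle$. So each pair lowers $\rho$ by a multiple of four. ∎

**Theorem III.3.2.** *Let $\boldsymbol\alpha$ be a symmetric Schubert problem whose Lagrangian locus $B$ is empty or has codimension at least two in $(\mathbb P^1)^m_{\ne}$. If $X(t)$ is a real instance and none of its real points is Lagrangian, then its number of real points, counting multiplicities, is congruent to $\#(\boldsymbol\alpha)$ modulo four.*

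*Proof.* We may assume that $X(t)$ is nonempty and no $t_i$ is $\infty$. By (c), $t\in R$ for some $\iota$. Let $R_0$ be the connected component of $R$ containing $t$. The closed semialgebraic subset $B\cap R_0$ has real codimension at least two, so $R_0\setminus B$ is connected and dense in $R_0$. By Proposition III.3.1, $\rho$ is congruent to $\rho(t)$ throughout $R_0\setminus B$. By (4), it suffices to find one point of $R_0\setminus B$ at which $\eta\equiv0\pmod4$.

If all $t_i$ are real, any point will do, by Proposition III.2.1.

Otherwise, say $t_2=\overline{t_1}$, and suppose that every point of $R_0\setminus B$ has a Hermitian solution. Corollary III.1.2 gives
$$\sum_{t_i\in\mathbb R}\ell(\alpha^i)=k.$$
Choose a real number $s$ different from all $t_i$. The point $(s,s,t_3,\dots,t_m)$ lies in the closure of $R_0$, so it is the limit of a sequence in $R_0\setminus B$. By compactness of the Grassmannian, Hermitian solutions along a subsequence converge to a Hermitian plane $H$. Incidence conditions are closed, so $H$ meets $F_k(s)$ nontrivially and meets $F_k(t_i)$ in dimension at least $\ell(\alpha^i)$ for each real $t_i$. These dimensions sum to at least $k+1$, contradicting Proposition III.1.1. Hence $\eta=0$ somewhere on $R_0\setminus B$. ∎

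**Remark III.3.3.** In [4], codimension is measured after forgetting the order of points which carry the same condition. That is a finite map, so the hypothesis is the same as ours. Allowing the points to collide gives a hypothesis which implies ours.

The proviso on real Lagrangian points holds whenever the solutions are distinct. Indeed, a simple Lagrangian solution would persist for all nearby complex $t$, contrary to the hypothesis on $B$. Since a real Lagrangian plane is Hermitian, the proviso also holds whenever $\sum_{t_i\in\mathbb{RP}^1}\ell(\alpha^i)\ne k$.

**Example III.3.4.** Take $k^2$ hypersurface conditions, with $k\ge3$. A solution determines $t$ up to order, so $\dim B\le\binom{k+1}2\le k^2-2$ and the theorem applies. Here $\sum\ell(\alpha^i)=k^2\neq k$, so the signed count of Section III.2 is not needed.

### III.4 An Instance with a Real Lagrangian Solution

We show that the proviso in Theorem III.3.2 cannot be dropped. The reduction of the following problem to a factorization is known [4, Chapter III], [5], and we rederive it in our coordinates.

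**Example III.4.1.** Let $k=3$. Take $\alpha^1=\{2,3,6\}$ and five hypersurface conditions $\{3,5,6\}$. Pieri's rule gives $\#(\boldsymbol\alpha)=6$. Normalize so that $t_1=0$ and no $t_i$ is $\infty$. By Proposition II.2.2, the solutions are the matrices $A=uw^T$ with $\det(S(t_i)-A)=0$, that is,
$$w^TS(t_i)^{-1}u=1\qquad\text{for }i=2,\dots,6.$$

Put $y=1/s$. Since $S(1)(3,-24,30)^T=(1,1,1)^T$, Equation (2) gives
$$v(s)^TS(s)^{-1}u=y\,U(y),\qquad U(y):=3u_0-24u_1y+30u_2y^2.$$
Define $W$ from $w$ in the same way. As $(S^{-1})'=-S^{-1}vv^TS^{-1}$ and $S(s)^{-1}\to0$ when $s\to\infty$, we obtain $w^TS(s)^{-1}u=\int_0^yUW$. The five equations become
$$UW=\varphi,\qquad\varphi(y):=-\frac d{dy}\prod_{i=2}^6(1-t_iy).$$
Thus the solutions are the ordered factorizations of the quartic $\varphi$ into two quadratics, up to scaling, and $\angle$ exchanges the factors. When $\varphi$ has distinct roots there are six solutions, all simple.

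There is a Lagrangian solution exactly when $\varphi$ is a square, so $B$ has codimension two. The codimension is still two if collisions are allowed. The pairs consisting of $t_1$ and a Lagrangian plane in $X_{\alpha^1}(t_1)$ form a variety of dimension four, and each determines the other points through its Wronskian.

Now let $t_2,\dots,t_6$ be the roots of $15s^5-15s^4-10s^2-3$. Then
$$\prod_{i=2}^6(1-t_iy)=1-y-\tfrac23y^3-\tfrac15y^5\qquad\text{and}\qquad\varphi=(1+y^2)^2.$$
This quintic does not vanish at its critical points $\pm\sqrt{-1}$, so the $t_i$ are distinct and we have a real instance.

Perturb the roots of $\varphi$ and let them return. Four of the six factorizations tend to the real Lagrangian solution $U=W=1+y^2$. The other two tend to the nonreal solutions with $U=(y\pm\sqrt{-1})^2$. The number of real solutions is therefore **four** with multiplicity and **one** without. Neither is congruent to six modulo four.

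Here $\sum\ell(\alpha^i)=7=k+4$, so Theorem 2 in the arXiv version of [7] also needs a proviso at such instances.

## IV. SUMMARY

In the absence of Lagrangian solutions, only Hermitian solutions obstruct the congruence modulo four. The osculating $k$-planes at real points are the graphs of an increasing family of matrices, so a Hermitian plane meets them in total dimension exactly $k$. A conjugate pair approaching the real axis would raise this total, and so it forces the Hermitian solutions to disappear. Together with a Vandermonde count for one borderline case, this proves Hein's congruence for every real instance without a real Lagrangian solution. Example III.4.1 shows that the statement does not extend to all remaining instances.
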